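# A short proof that the Betti numbers of partly quadratic semi-algebraic sets are computable in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Pasechnik and Roy compute the Betti numbers of a closed semi-algebraic set defined by a partly quadratic system with complexity $(\ell smd)^{2^{O(m+k)}}$. We give a short proof of their theorem by completing the square. Each cohomology group of the set is a cohomology group of an explicit semi-algebraic pair in $O(m+k)$ variables, and the classical triangulation algorithm applies to that pair. The proof also gives integer cohomology and allows arbitrary Boolean formulas.

## 1. Introduction

Let $R$ be a real closed field. Let $Q=(Q_1,\dots,Q_m)$ be polynomials in $x\in R^k$ and $y\in R^\ell$, of degree at most $d$ in $x$ and at most $2$ in $y$. In complexity bounds we take $\ell,m,s\ge1$ and $d\ge2$. Complexity means the number of arithmetic operations and comparisons in $R$.

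**Theorem (Basu–Pasechnik–Roy [5]).** *Let $\mathcal P\subset R[x]$ consist of $s$ polynomials of degree at most $d$. Let $S\subset R^{k+\ell}$ be defined by a Boolean formula without negations, with atoms $P=0$, $P\ge0$, $P\le0$ for $P\in\mathcal P\cup\{Q_1,\dots,Q_m\}$. The Betti numbers of $S$ can be computed with complexity $(\ell smd)^{2^{O(m+k)}}$.*

### Previous work

For general semi-algebraic sets, triangulation computes homology in time doubly exponential in the number of variables [7, 12]. For a fixed number of quadratic polynomials, polynomial-time algorithms were given by Barvinok [3] for feasibility of homogeneous equations, by Grigoriev and Pasechnik [8] for sampling, and by Basu [4] for the Betti numbers of basic closed sets. Agrachev [1] and Agrachev and Lerario [2] studied the mod 2 homology of quadratic systems by spectral sequences.

The proof in [5] extends the method of [4], and it is the only proof of the theorem that I know. It triangulates a parameter space so that eigenbases of a family of quadratic forms vary continuously over each simplex. It thickens the simplices using $m+k+1$ infinitesimals, refines the cell decompositions given by limiting flags of eigenspaces, and glues these into a regular cell complex. It then uses homotopy equivalences from [6] and two nested Mayer–Vietoris double complexes.

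### What is new

We prove the following stronger statement without any of those constructions.

**Theorem 1.** *Let $T\subset R^{k+m}$ be defined by an arbitrary Boolean combination of sign conditions on $s$ polynomials of degree at most $d$, and let*
$$S=\{(x,y)\in R^{k+\ell}:(x,Q(x,y))\in T\}.$$
*A deterministic algorithm computes all the groups $H^i(S;\mathbb Z)$ with complexity $(\ell smd)^{2^{O(m+k)}}$.*

To recover the theorem of [5], replace each $Q_j$ in the formula by a new variable $z_j$. This defines $T$ using $s+m$ polynomials, and $b_i(S)$ is the rank of $H^i(S;\mathbb Z)$. The number of discrete steps in our algorithm obeys the same bound, up to a factor of the length of the input formula.

The main new point is a reduction of dimension. Put $n=m+1$ and
$$\widehat Q=(Q_1,\dots,Q_m,|y|^2),\qquad B=R^k\times R^n,\qquad \pi(x,y)=(x,\widehat Q(x,y))\in B.$$
The extra coordinate $|y|^2$ makes $\pi$ proper. For a space $Y$ over $B$ and a subset $T\subset B$, write $Y_T$ for the part of $Y$ over $T$.

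**Theorem 2.** *Let $R=\mathbb R$ and $0\le i\le k+\ell$. With complexity $(\ell d)^{2^{O(m+k)}}$ one can compute an integer $i'$ and semi-algebraic sets $Y'\subset Y\subset B\times[-1,1]^D$, both closed, with $D=O(m+k)$, such that*
$$H^i(\pi^{-1}T;\mathbb Z)\cong H^{i'}(Y_T,Y'_T;\mathbb Z)\qquad\text{for every semi-algebraic }T\subset B.$$

The proof has three steps.

1. Lagrange multipliers replace the whole formula by one quadratic inequality with $O(m+k)$ parameters (§3).
2. We arrange that, at each parameter value, only $O(m+k)$ leading principal minors of its matrix vanish (§4).
3. A given cohomology group depends only on those parameters where the signature lies in an interval of length $O(m+k)$. There an explicit continuous frame lets us complete the square in all but $O(m+k)$ variables (§5).

Several ingredients have precedents. Lagrange multipliers are used in this subject following Agrachev [1], and perturbation by a positive definite form appears in [2]. The half-space argument in Lemma 3 is the basic calculation behind the Fourier–Sato transform [11, §3.7]. The variables $z=Q$ and elimination by Cramer's rule appear in [8]. The vectors $u_j$ in §5 are Jacobi's. The shift of degree caused by adding a nondegenerate quadratic form is familiar from generating functions [13]. The proofs below use only the standard facts listed in §2.

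## 2. Standard tools

We work over $\mathbb R$ until §7. All spaces are semi-algebraic, and cohomology has integer coefficients.

**(A) Algorithms** ([7, Chapters 5 and 11], [12]). Given $\sigma$ polynomials of degree at most $\delta\ge2$ in $v$ variables over a real closed field, each of the following has complexity and output size $(\sigma\delta)^{2^{O(v)}}$:

- computing a cylindrical algebraic decomposition on whose cells the polynomials have constant signs, together with these signs;
- eliminating quantifiers from a formula in these polynomials;
- triangulating $[-1,1]^v$ so that the polynomials have constant signs on each open simplex.

The cohomology of a finite simplicial pair is computable in polynomial time by Smith normal form [10].

**(B) Cohomology with compact supports** ([9, Chapter III]). On locally compact semi-algebraic spaces, $H_c^*$ is invariant under proper homotopy. It has a long exact sequence for a closed subset and its complement, and a Mayer–Vietoris sequence for two open sets. The group $H^h_c(E)$ vanishes unless $0\le h\le\dim E$. For a compact pair, $H_c^*(Y\setminus Y')=H^*(Y,Y')$. Finally,
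$$H^h_c(E\times\mathbb R^a)=H_c^{h-a}(E),\qquad H_c^*(E\times[0,\infty))=0.$$
The last formula and the long exact sequence give the following rule.

**Half-line rule.** *If $F\subset E$ is closed and $E\setminus F$ is homeomorphic to a product $E'\times[0,\infty)$, then restriction $H^*_c(E)\to H^*_c(F)$ is an isomorphism.*

**(C) Change of field** ([7, Chapters 2, 5 and 6]). In §7 we use the Tarski–Seidenberg transfer principle and Hardt's theorem, which says that a semi-algebraic family is trivial over each piece of some finite semi-algebraic partition of its base. Cohomology over a real closed field is invariant under semi-algebraic homeomorphisms and under extension of the field.

## 3. One quadratic inequality

Let $N=k+2n$ and $W=B\times\mathbb R^n=\mathbb R^N$, with points $w=(x,z,\omega)$. For a constant positive definite $\ell\times\ell$ matrix $M$, put
$$f(w,y)=y^{\mathsf T}My+\omega\cdot(\widehat Q(x,y)-z),\qquad X=\{f\ge0\}\subset W\times\mathbb R^\ell .$$
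Throughout, $K$ denotes a compact semi-algebraic subset of $B$.

**Lemma 3.** $H^i(\pi^{-1}K)\cong H_c^{i+n}(X_K)$.

*Proof.* Put $v=\widehat Q(x,y)-z$. Since $y^{\mathsf T}My\ge0$, the closed subset $\{v=0\}$ of $X_K$ is $\pi^{-1}(K)\times\mathbb R^n$. Its complement is homeomorphic to $\{f=0,\ v\ne0\}_K\times[0,\infty)$: replace $\omega$ by $\omega-fv/|v|^2$ and record the value of $f$. Apply the half-line rule, and note that $\pi^{-1}K$ is compact. ∎

The lemma holds for every positive definite $M$. We are therefore free to choose $M$, and it need not be small.

## 4. Choosing $M$

Write
$$f(w,y)=y^{\mathsf T}A(w)y+2\beta(w)^{\mathsf T}y+f(w,0),$$
with $A(w)$ symmetric. Thus $A$ is the sum of $M$ and a given matrix of polynomials of degree at most $d+1$. Let $A_j$ be the leading $j\times j$ block of $A$. Put $\Delta_j=\det A_j$ and $\Delta_0=1$.

**Lemma 4.** *With complexity $(\ell d)^{2^{O(N)}}$ one can compute a positive definite rational matrix $M$ such that, for every $w\in W$, at most $2N$ of the numbers $\Delta_j(w)$ vanish.*

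*Proof.* We choose $t_1,\dots,t_\ell\in(0,1)$ successively and set
$$M_{ij}=M_{ji}=t_j^{\,i}\quad(i<j),\qquad M_{jj}=\ell+t_j^{2j}.$$
This matrix is positive definite by diagonal dominance. The block $A_j$ depends only on $w$ and $t_1,\dots,t_j$.

Let $\kappa_j=\dim\ker A_j(w)$ and $\kappa_0=0$. Call $j$ *bad at $w$* if $\kappa_j\ge\max(1,\kappa_{j-1})$. The sequence $\kappa_j$ rises by at most one at each step, and only at bad indices. So its strict descents are no more numerous than the bad indices. Every $j$ with $\Delta_j(w)=0$ is either bad or a strict descent. It thus suffices to ensure that at most $N$ indices are bad at each $w$.

*Claim. For fixed $w,t_1,\dots,t_{j-1}$, only finitely many real values $t$ of $t_j$ make $j$ bad.*

Indeed,
$$A_j=\begin{pmatrix}A_{j-1}&v(t)\\ v(t)^{\mathsf T}&\alpha+t^{2j}\end{pmatrix},\qquad v(t)=v(0)+(t,t^2,\dots,t^{j-1})^{\mathsf T},$$
with $\alpha$ independent of $t$. If $\kappa_{j-1}=0$, then
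$$\Delta_j=\Delta_{j-1}\bigl(\alpha+t^{2j}-v^{\mathsf T}A_{j-1}^{-1}v\bigr)$$
has degree $2j$ in $t$, so $\kappa_j=0$ with finitely many exceptions. Otherwise choose $0\ne\xi\in\ker A_{j-1}$. The polynomial $\xi^{\mathsf T}v(t)$ is nonconstant. Where it is nonzero, any kernel vector $(y,\eta)$ of $A_j$ has $\eta=0$, as one sees by multiplying $A_{j-1}y+\eta v=0$ by $\xi^{\mathsf T}$. Then $\ker A_j\cong\ker A_{j-1}\cap v^\perp$, so $\kappa_j=\kappa_{j-1}-1$. This proves the claim.

Let $\Sigma_{j,\nu}\subset W$ be the set where at least $\nu$ of the indices $1,\dots,j$ are bad. We maintain the condition
$$\dim \Sigma_{j,\nu}\le N-\nu\qquad\text{for all }\nu\ge0,\tag{1}$$
where negative dimension means empty. It is trivial when $j=0$ or $\nu=0$.

Suppose $t_1,\dots,t_{j-1}$ have been chosen, and treat $t_j=t$ as a variable. Compute a cylindrical decomposition of $(t,w)$-space, with $t$ as first coordinate, adapted to the coefficients of the characteristic polynomials of $A_1,\dots,A_j$. These matrices are symmetric, so $\kappa_1,\dots,\kappa_j$ are constant on each cell. Let $t_j$ be the first of $\frac12,\frac13,\frac14,\dots$ that lies in an open interval of the induced decomposition of the $t$-axis.

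Consider a cell $C$ on which at least $\nu\ge1$ indices are bad. If $j$ is not bad on $C$, then $C\subset\mathbb R\times \Sigma_{j-1,\nu}$. If $j$ is bad on $C$, then by the claim $C$ projects into $\Sigma_{j-1,\nu-1}$ with finite fibres. In both cases $\dim C\le N-\nu+1$. If $C$ meets $\{t=t_j\}$, it lies over an open interval, so its slice at $t_j$ has dimension $\dim C-1$. This proves (1).

At the end $\Sigma_{\ell,N+1}$ is empty, as required. We have computed $\ell$ decompositions, each for at most $\ell^2$ polynomials of degree $(\ell d)^{O(1)}$ in $N+1$ variables. ∎

Fix this $M$ from now on, and put $r=4N$.

## 5. Completing the square

### A continuous frame

Let $u_j(w)\in\mathbb R^\ell$ be the last column of the adjugate of $A_j$, padded with zeros. It is polynomial in $w$, and its $j$th coordinate is $\Delta_{j-1}$. The identity $A_j\operatorname{adj}A_j=\Delta_jI$ gives
$$u_j^{\mathsf T}Ay=\Delta_jy_j\qquad\text{whenever }y_{j+1}=\dots=y_\ell=0.\tag{2}$$
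Hence the $u_j$ are pairwise $A$-orthogonal, and
$$c_j:=u_j^{\mathsf T}Au_j=\Delta_{j-1}\Delta_j .$$
Let $p(w)$ and $q(w)$ be the numbers of positive and of negative $c_j(w)$. By Lemma 4,
$$\ell-r\le p(w)+q(w)\le\ell.\tag{3}$$
For integers $a,b\ge0$, the set
$$W_{a,b}=\{w:p(w)\ge a,\ q(w)\ge b\}$$
is open.

The set of indices $j$ with $c_j>0$ changes with $w$. To obtain a frame that is continuous despite this, put $c_j^\pm=\max(\pm c_j,0)$ and
$$\phi^\pm_\nu(w)=\sum_{j=1}^{\ell}j^\nu\,c_j^\pm(w)\,u_j(w),\qquad\nu=0,1,2,\dots\tag{4}$$
These vectors are continuous on all of $W$. Given $a$ and $b$, let $\Phi$ be the matrix with columns $\phi_0^+,\dots,\phi^+_{a-1},\phi^-_0,\dots,\phi^-_{b-1}$, and define
$$E=E_{a,b}=\{(w,y)\in W_{a,b}\times\mathbb R^\ell:\ \Phi^{\mathsf T}(Ay+\beta)=0\}.$$
We write $|_O$ for the part of a space over a subset $O\subset W$.

**Lemma 5.** *For every open semi-algebraic $O\subset W_{a,b}$ and every $h$,*
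$$H^h_c(X_K|_O)\cong H_c^{h-a}\bigl((X\cap E)_K|_O\bigr).$$
*This group vanishes unless $a\le h\le N+\ell-b$.*

*Proof.* A nontrivial linear combination of $\phi^+_0,\dots,\phi^+_{a-1}$ has the form $\sum_jP(j)c_j^+u_j$, where $P\neq0$ is a polynomial of degree less than $a$. On this vector the form $A$ takes the value $\sum_jP(j)^2(c_j^+)^3$. The value is positive on $W_{a,b}$, because $P$ cannot vanish at $a$ distinct integers. The same argument, with the opposite sign, applies to the $\phi_\nu^-$. The two families are $A$-orthogonal because $c_j^+c_j^-=0$. Thus
$$G:=\Phi^{\mathsf T}A\Phi=\begin{pmatrix}G_+&0\\0&-G_-\end{pmatrix}$$
with $G_+$ and $G_-$ positive definite and continuous on $W_{a,b}$.

Each $y$ can now be written uniquely as $y=y'+\Phi\xi$ with $(w,y')\in E$, namely with $\xi=G^{-1}\Phi^{\mathsf T}(Ay+\beta)$. Write $\xi=(\xi_+,\xi_-)$ and put $\eta=G_+^{1/2}\xi_+$ and $\theta=G_-^{1/2}\xi_-$. This gives a semi-algebraic homeomorphism
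$$W_{a,b}\times\mathbb R^\ell\cong E\times\mathbb R^a\times\mathbb R^b$$
over $W_{a,b}$, under which
$$f=g+|\eta|^2-|\theta|^2,\qquad g=f|_E.$$

Restrict everything over $K$ and $O$. Scaling $\theta$ to zero is a deformation retraction of $\{f\ge0\}$ onto $\{g+|\eta|^2\ge0\}$. It is proper because $|\theta|^2\le g+|\eta|^2$. The latter set contains $\{g\ge0\}\times\mathbb R^a$ as a closed subset, with complement
$$\{g<0,\ |\eta|\ge\sqrt{-g}\}\cong\{g<0\}\times S^{a-1}\times[0,\infty).$$
(The complement is empty if $a=0$.) The half-line rule gives the isomorphism. The vanishing follows from $\dim E\le N+\ell-a-b$. ∎

### One pair $(a,b)$ suffices for each degree

Fix $h$ with $0\le h\le N+\ell$, and set
$$a=\max(0,\,h-N-r),\qquad b=\max(0,\,\ell-r-h-1),\qquad e=\ell-a-b.$$
Then $0\le e\le N+2r+1$. For the rest of this section, $U=W_{a,b}$ and $E=E_{a,b}$.

**Lemma 6.** $H_c^h(X_K)\cong H_c^{h-a}((X\cap E)_K)$.

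*Proof.* Let $V=W_{h+2,\,0}\cup W_{0,\,N+\ell-h+1}$. The two parts of $V$ are disjoint, since $p+q\le\ell$. Lemma 5, applied to each part, shows that $H_c^h$ and $H_c^{h+1}$ vanish for both $X_K|_V$ and $X_K|_{U\cap V}$.

Outside $V$ we have $p\le h+1$ and $q\le N+\ell-h$. By (3), this forces $q\ge b$ and $p\ge a$. Hence $W=U\cup V$. The Mayer–Vietoris sequence now shows that $H^h_c(X_K|_U)\to H^h_c(X_K)$ is an isomorphism. Apply Lemma 5 with $O=U$. ∎

### Coordinates on $E$

The space $E$ has dimension $O(N)$. It remains to describe it using only $O(N)$ variables.

**Lemma 7.** *The space $X\cap E$ is homeomorphic over $W$ to a set $Z\subset W\times\mathbb R^{2e+r}$. A quantifier-free description of $Z$ can be computed with complexity $(\ell d)^{2^{O(N)}}$.*

*Proof.* If $\ell\le r$, put $\psi_j=1$ for all $j$. Otherwise let $\gamma(w)$ be the $(r+1)$st smallest of $|c_1(w)|,\dots,|c_\ell(w)|$, which is positive by (3), and put $\psi_j=\max(0,\gamma-|c_j|)$. In both cases the $\psi_j$ are continuous, at most $r$ of them are nonzero at each point, and $c_j=0$ implies $\psi_j\ne0$.

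For $w\in U$, consider the affine map $y\mapsto L(w)y+\lambda(w)$ with components
$$
\begin{aligned}
&(\phi^+_\nu)^{\mathsf T}(Ay+\beta)&&(0\le\nu<a+e),\\
&(\phi^-_\nu)^{\mathsf T}(Ay+\beta)&&(0\le\nu<b+e),\\
&\textstyle\sum_j j^\nu\psi_jy_j&&(0\le\nu<r).
\end{aligned}
$$
Order the components so that the $a+b$ equations of $E$ come first.

We show that $L(w)$ is injective. Suppose $Ly=0$. By (4), the three groups of equations are Vandermonde systems in the quantities $c_j^+u_j^{\mathsf T}Ay$, $c_j^-u_j^{\mathsf T}Ay$ and $\psi_jy_j$, respectively. Each system has at least as many equations as nonzero unknowns, because $p\le\ell-b=a+e$ and $q\le\ell-a=b+e$. Therefore
$$u_j^{\mathsf T}Ay=0\ \text{ if }c_j\ne0,\qquad y_j=0\ \text{ if }c_j=0.$$
If $y\ne0$, let $y_j$ be its last nonzero coordinate. Then $c_j\ne0$, and (2) gives $0=u_j^{\mathsf T}Ay=\Delta_jy_j\ne0$, a contradiction.

So the map $(w,y)\mapsto(w,Ly+\lambda)$ has a continuous left inverse and is an embedding. On $E$, the first $a+b$ components of $Ly+\lambda$ vanish. Call the remaining $2e+r$ components $\zeta$, and put
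$$y^*(w,\zeta)=(L^{\mathsf T}L)^{-1}L^{\mathsf T}\bigl((0,\zeta)-\lambda\bigr).$$
The image of $X\cap E$ is
$$Z=\{(w,\zeta):\ w\in U,\ \ Ly^*+\lambda=(0,\zeta),\ \ f(w,y^*)\ge0\}.\tag{5}$$

By (A), list the realizable sign conditions on the polynomials $c_j$ and $c_i^2-c_j^2$. On each of them, membership in $U$ is constant, and the entries of $L$ and $\lambda$ are polynomials of degree $O(\ell d)$. Clearing the positive denominator $\det L^{\mathsf T}L$ turns (5) into polynomial conditions of degree $O(\ell^2d)$ in $O(N)$ variables. For each sign condition, these polynomials can be computed by evaluation and interpolation in $(\ell d)^{O(N)}$ operations. The disjunction over the sign conditions describes $Z$. ∎

## 6. Proofs of the theorems over $\mathbb R$

For compact subsets of $B$, Lemmas 3, 6 and 7 already give the reduction of dimension. To pass to arbitrary subsets we use a standard fact, whose proof we include.

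**Lemma 8.** *Let $F'\subset F\subset\mathbb R^v$ be semi-algebraic, with $F'$ closed in $F$. Then*
$$H^*(F,F')=\varprojlim_C H^*(C,C\cap F'),$$
*where $C$ runs over the compact semi-algebraic subsets of $F$. Moreover, $H^*(F,F')$ is computable within the bound in* (A).

*Proof.* Identify $(-1,1)$ with $\mathbb R$ by $t\mapsto t/(1-t^2)$, so that $F\subset[-1,1]^v$. Let $C_0\subset F$ be compact and semi-algebraic. Triangulate the cube so that $F$, $F'$ and $C_0$ are unions of open simplices. In the barycentric subdivision, let $C$ be the full subcomplex spanned by the barycentres of the open simplices contained in $F$. Then $C_0\subset C\subset F$, and $C\cap F'$ is a subcomplex.

For a point of $F$, scale to zero its barycentric coordinates at the vertices outside $C$, and renormalize. A point in an original open simplex $\tau\subset F$ has a positive coordinate at the barycentre of $\tau$. So this homotopy is well defined and keeps the point in $\tau$. It is a deformation retraction of $(F,F')$ onto $(C,C\cap F')$.

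Since $C_0$ was arbitrary, these sets $C$ are cofinal, which proves the formula. For the computation, take $C_0=\varnothing$ and use the simplicial pair $(C,C\cap F')$. ∎

**Proof of Theorem 2.** Apply §5 with $h=i+n$. Put $i'=h-a$ and $D=n+2e+r=O(m+k)$. Identify $\mathbb R^D$ with $(-1,1)^D$ as above, so that $Z\subset B\times(-1,1)^D$. Let $Y$ be the closure of $Z$ in $B\times[-1,1]^D$, and let $Y'=Y\setminus Z$.

Descriptions of $Y$ and $Y'$ are obtained by quantifier elimination in $O(N)$ variables. Raising $(\ell d)^{2^{O(N)}}$ to the power $2^{O(N)}$ gives a bound of the same form, so the complexity is as stated.

The space $Z\cong X\cap E$ is locally compact, so it is open in its closure and $Y'$ is closed. For compact $K$, the pair $(Y_K,Y'_K)$ is therefore compact, with difference $Z_K$. Lemmas 3, 6 and 7 give
$$H^i(\pi^{-1}K)\cong H_c^{h}(X_K)\cong H_c^{i'}(Z_K)=H^{i'}(Y_K,Y'_K).\tag{6}$$

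All spaces and maps used in (6) were defined over $B$, independently of $K$, and then restricted to $K$. The isomorphisms are composed of pullbacks by proper maps, extensions by zero from open subsets, suspension isomorphisms, and their inverses. Each of these commutes with restriction to a closed subset of the base. Hence (6) commutes with restriction from $K$ to any compact semi-algebraic $K'\subset K$.

Let $K$ run over the compact semi-algebraic subsets of $T$. Both $\pi$ and $Y\to B$ are proper. So the sets $\pi^{-1}K$ and $Y_K$ are cofinal among the compact semi-algebraic subsets of $\pi^{-1}T$ and $Y_T$, respectively. Take inverse limits in (6) and apply Lemma 8 on both sides. ∎

**Proof of Theorem 1 for $R=\mathbb R$.** We have $S=\pi^{-1}(T\times\mathbb R)$. The algorithm is as follows.

1. Compute $M$ by Lemma 4.
2. For each $i=0,\dots,k+\ell$, write down $Z$ by (5), and compute $Y$ and $Y'$.
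3. For each $i$, output $H^{i'}(Y_{T\times\mathbb R},Y'_{T\times\mathbb R})$, computed by Lemma 8.

The output is correct by Theorem 2. Each pair in step 3 is described in $O(m+k)$ variables, by polynomials whose number and degrees are at most $(\ell sd)^{2^{O(m+k)}}$. By (A), the total complexity is $(\ell smd)^{2^{O(m+k)}}$. ∎

## 7. Arbitrary real closed fields

The algorithm uses only rational constants, field operations and sign tests, so it can be run over any real closed field $R$.

Fix $k,\ell,m,s,d$ and the Boolean formula, and regard the input coefficients as parameters. Apply Hardt's theorem over the field $\mathbb R_{\rm alg}$ of real algebraic numbers. It partitions the coefficient space into finitely many semi-algebraic sets $\Gamma$, over each of which the family of sets $S$ is trivial. The trivializations extend to every real closed field. Thus the groups $H^i(S;\mathbb Z)$ depend only on the piece $\Gamma$ containing the input, and not on the field.

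For each $\Gamma$, consider the assertion that on every input in $\Gamma$ the algorithm stops within the stated number of steps and outputs those groups. This is a first-order sentence over $\mathbb R_{\rm alg}$. It holds over $\mathbb R$ by §6, so it holds over $R$ by the transfer principle. This completes the proof of Theorem 1, and hence of the theorem of Basu, Pasechnik and Roy. ∎
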